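\documentclass[12pt]{amsart}
\usepackage{fullpage,amsmath,amssymb}
\usepackage[all,cmtip]{xy}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\renewcommand{\theenumi}{\roman{enumi}}

\newcommand{\tw}{\infty}
\newcommand{\Z}{\mathbb Z}
\newcommand{\z}{\mathbb Z_2}
\newcommand{\cT}{\mathcal T}
\newcommand{\cR}{\mathcal R}
\newcommand{\sL}{\mathsf L}
\newcommand{\sD}{\mathsf D}
\newcommand{\sK}{\mathsf K}
\newcommand{\W}{\mathsf W}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\sq}{\operatorname{sq}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title{Symmetric tensors and the classification of Whitney towers}
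\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Conant, Schneiderman and Teichner classified the twisted and framed Whitney tower filtrations of link concordance by computing certain groups of trees over the integers. Their computation rests on Levine's conjecture, which they proved by discrete Morse theory. We compute the twisted tree groups directly from one long exact sequence and the vanishing of $H_2$ and $H_3$ of a free Lie ring. This gives a short proof of the classification, and Levine's conjecture becomes a corollary.
\end{abstract}

\maketitle

\section{Introduction}

In \cite{CST1,WTCCL}, Conant, Schneiderman and Teichner filter the framed $m$-component links in $S^3$ by the order of the Whitney towers that they bound in $B^4$. Framed towers give associated graded groups $\W_n$, and twisted towers give groups $\W^\tw_n$. (The symbol $\tw$ denotes a twist, and $m$ is fixed throughout.) Intersection theory and Milnor invariants provide a commutative triangle
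\[
\xymatrix{
\cT^\tw_n\ar@{->>}[r]^{R^\tw_n}\ar[dr]_{\eta_n}&\W^\tw_n\ar[d]^{\mu_n}\\
&\sD_n}
\]
Here $\cT^\tw_n$ is a group of trees, $\sD_n$ is the kernel of the bracket $\sL_1\otimes\sL_{n+1}\to\sL_{n+2}$ in the free Lie ring $\sL$ on $m$ generators, and $\eta_n$ sums over the ways of rooting a tree. The algebraic definitions are in Section~\ref{sec:defs}. The classification of \cite{CST4}, later incorporated into \cite{WTCCL}, comes down to the following statement.

\begin{thm}\label{thm:eta}
The map $\eta_n\colon\cT^\tw_n\to\sD_n$ is onto for all $n$, and is an isomorphism for $n\equiv0,1,3\bmod 4$. For $n=4k-2$, the assignment $1\otimes J\mapsto(J,J)^\tw$ is an isomorphism $\z\otimes\sL_k\cong\Ker\eta_{4k-2}$.
\end{thm}

In \cite{CST4} this is deduced from Levine's conjecture \cite{L2}, from Levine's structure theorem for quasi-Lie algebras \cite{L3}, and from a theory of universal quadratic refinements. The conjecture is the hard step. Its proof \cite{CST3}, the only one we know of, constructs several discrete gradient vector fields on complexes of trees of arbitrary valence. We prove Theorem~\ref{thm:eta} without these three ingredients, using only textbook facts about free Lie rings.

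To pass from trees to links we quote the same geometric results as \cite{CST4}. They supply the groups and maps being classified, and are not reproved here.
\begin{itemize}
\item[(G1)] There are epimorphisms $R^\tw_n\colon\cT^\tw_n\to\W^\tw_n$, and the Milnor invariants of length $n+2$ give homomorphisms $\mu_n\colon\W^\tw_n\to\sD_n$ with $\mu_nR^\tw_n=\eta_n$ \cite[Thms.~1.8, 1.11]{WTCCL}, \cite[Thm.~6]{CST2}.
\item[(G2)] The Arf invariants of the components of a link define a homomorphism from $\Ker\mu_2$ onto $\z^m$ \cite[Lem.~10]{CST2}.
\item[(G3)] There are epimorphisms $\widetilde R_n\colon\widetilde\cT_n\to\W_n$, compatible with $R^\tw_n$ under the natural maps $\widetilde\cT_n\to\cT^\tw_n$ and $\W_n\to\W^\tw_n$. The identity on links induces exact sequences
\[
0\to\W_{2n}\to\W^\tw_{2n}\to\W_{2n-1}\to\W^\tw_{2n-1}\to0
\]
\cite[Thms.~3, 7, Prop.~14]{CST1}.
\end{itemize}

\subsection{The twisted filtration}
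The main theorem of \cite{CST4} is the following. Its last sentence refers to an extension $\sD^\tw_{4k-2}$ of $\sD_{4k-2}$ and a lift $\eta^\tw_{4k-2}$ of $\eta_{4k-2}$, which are recalled in Section~\ref{sec:twisted}.

\begin{thm}\label{thm:twisted}
For $n\equiv0,1,3\bmod4$, both $R^\tw_n$ and $\mu_n$ are isomorphisms, so $\cT^\tw_n\cong\W^\tw_n\cong\sD_n$. In the other orders there are exact sequences
\[
\z\otimes\sL_k\xrightarrow{\ \alpha_k\ }\W^\tw_{4k-2}\xrightarrow{\ \mu_{4k-2}\ }\sD_{4k-2}\to0,
\]
and $\alpha_1$ is injective. In general, $\alpha_k$ is injective exactly when $\mu_{4k-2}$ has a lift $\mu^\tw_{4k-2}\colon\W^\tw_{4k-2}\to\sD^\tw_{4k-2}$ with $\mu^\tw_{4k-2}R^\tw_{4k-2}=\eta^\tw_{4k-2}$.
\end{thm}

The higher-order Arf invariant is by definition the resulting isomorphism from $\sK^\tw_{4k-2}:=\Ker\mu_{4k-2}$ to $(\z\otimes\sL_k)/\Ker\alpha_k$. So Milnor and Arf invariants classify $\W^\tw_n$. We do not address the conjecture of \cite{CST4} that every $\alpha_k$ is injective.

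\subsection{The framed filtration}
The framed results follow from the twisted ones. Let $\sL'$ be the free quasi-Lie ring, and let $\sD'_n$ be its bracket kernel. Part (i) below is from \cite{CST4}, and part (ii) is Levine's conjecture.

\begin{thm}\label{thm:trees}\
\begin{enumerate}
\item There are exact sequences
\begin{gather*}
0\to\cT_{2n}\to\cT^\tw_{2n}\to\z\otimes\sL'_{n+1}\to0,\\
0\to\z\otimes\sL'_{n+1}\to\widetilde\cT_{2n-1}\to\cT^\tw_{2n-1}\to0.
\end{gather*}
\item The map $\eta'_n\colon\cT_n\to\sD'_n$ is an isomorphism for all $n$.
\end{enumerate}
\end{thm}

Write $\mu_n$ also for the composite $\W_n\to\W^\tw_n\to\sD_n$. The framed classification of \cite{CST4} reads as follows.

\begin{thm}\label{thm:framed}\
\begin{enumerate}
\item The maps $\widetilde R_{2n}$ and $\mu_{2n}$ give isomorphisms $\cT_{2n}\cong\W_{2n}\cong\sD'_{2n}\subset\sD_{2n}$.
\item The map $\mu_{2n-1}\colon\W_{2n-1}\to\sD_{2n-1}$ is onto, and its kernel $\sK^\mu_{2n-1}$ carries a surjective Sato-Levine invariant $\SL_{2n-1}\colon\sK^\mu_{2n-1}\to\z\otimes\sL_{n+1}$.
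\item The maps $\SL_{4k-1}$ and $\widetilde R_{4k-1}$ are isomorphisms, and $\Ker\SL_{4k-3}\cong\sK^\tw_{4k-2}$ canonically.
\end{enumerate}
\end{thm}

\subsection{The underlying exact sequence}
Let $\Gamma$ be the kernel of the wedge product from the Chevalley--Eilenberg complex with adjoint coefficients to the one with trivial coefficients. The whole argument rests on the exact sequence
\begin{equation}\label{eq:les}
H_3(\sL)\to H_1(\Gamma)\to H_1(\sL;\sL)\to H_2(\sL).
\end{equation}
The outer terms vanish, and $H_1(\sL;\sL)$ is the bracket kernel. The group $H_1(\Gamma)$ is a quotient of the symmetric tensors in $\sL\otimes\sL$. An unrooted tree $\la I,J\ra$ corresponds to $I\otimes J+J\otimes I$, a twisted tree $J^\tw$ corresponds to $J\otimes J$, and the middle map is then $\eta$.

The sequence \eqref{eq:les} is not new. Over fields of characteristic $\neq2$ it is part of a sequence of Pirashvili \cite{P}, in which the first map is the Koszul map; see Cornulier's account \cite{Co}, and \cite[Prop.~7.2]{NW} for a dual version. The closest earlier argument is that of Jibladze and Pirashvili \cite{JP}, who apply it to free Lie algebras using the same vanishing and the same description of $H_1(\sL;\sL)$. In these works the second term is a quotient of the symmetric square. What we add is that over $\Z$ one should keep the symmetric \emph{tensors}, because their extra generators $J\otimes J$ are precisely the twisted trees. The twisted groups are therefore the easy ones to compute, and the order of deduction in \cite{CST3,CST4} can be reversed.

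\section{The main definitions}\label{sec:defs}

The definitions here are those of \cite{CST4}. A \emph{tree} is unitrivalent and has a cyclic order at each trivalent vertex. Its \emph{order} is the number of trivalent vertices. Each univalent vertex $v$ has a label $\ell(v)\in\{1,\dots,m\}$, except for the root of a rooted tree. We identify rooted trees with formal brackets $(I,J)$ in letters $X_1,\dots,X_m$. Gluing two rooted trees at their roots gives an unrooted tree $\la I,J\ra$, and
\[
\la I,J\ra=\la J,I\ra,\qquad \la(I,J),K\ra=\la I,(J,K)\ra .
\]

\begin{defn}
Let $F$ be the free abelian group on rooted trees. Let $\cR\subset F$ be spanned by the AS relators $J+\bar J$, where $\bar J$ is $J$ with one cyclic order reversed, and by the IHX relators $I-H+X$. Then $\sL'=F/\cR$ is the \emph{free quasi-Lie ring}, that is, the free ring on the $X_i$ satisfying
\[
[x,y]=-[y,x],\qquad [[x,y],z]=[x,[y,z]]-[y,[x,z]].
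\]
Trees of order $n$ span $\sL'_{n+1}$. Let $S\subset\sL'$ be the span of the squares $[x,x]$.
\end{defn}

Setting $x=y$ in the Jacobi identity shows that $S$ is central. Hence $\sL=\sL'/S$ is the free Lie ring, and the bracket of $\sL'$ factors through $\sL\otimes\sL$. The map $x\mapsto[x,x]$ is additive and kills $2\sL'$ and $S$, so it induces an epimorphism
\[
\sq\colon\z\otimes\sL\to S .
\]
In particular $S$ is spanned by the trees $(J,J)$ and lies in even degrees.

Put $V=\sL_1=\sL'_1$. The groups $\sD=\bigoplus\sD_n$ and $\sD'=\bigoplus\sD'_n$ are the kernels of the brackets $V\otimes\sL\to\sL$ and $V\otimes\sL'\to\sL'$, where $\sD_n\subset V\otimes\sL_{n+1}$ and $\sD'_n\subset V\otimes\sL'_{n+1}$.

\begin{defn}
For a univalent vertex $v$ of an unrooted tree $t$, let $T_v(t)$ be the rooted tree obtained by making $v$ the root.
\begin{enumerate}
\item $\cT=\bigoplus\cT_n$ is spanned by unrooted trees modulo AS and IHX, and is graded by order. Gluing gives a symmetric invariant bilinear form $\la\ ,\ \ra\colon\sL'\times\sL'\to\cT$.
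\item $B=\bigoplus B_n\subset\cT$ is spanned by the \emph{boundary twists} $\la X_i,(J,J)\ra$. These have odd order.
\item $\widetilde\cT_{2n}=\cT_{2n}$, and $\widetilde\cT_{2n-1}$ is the quotient of $\cT_{2n-1}$ by the elements
\[
\Delta(t)=\sum_v\la X_{\ell(v)},(T_v(t),T_v(t))\ra\in B_{2n-1},\qquad t\text{ of order }n-1 .
\]
\item $\cT^\tw=\bigoplus\cT^\tw_n$ is obtained from $\cT/B$ by adjoining a generator $J^\tw\in\cT^\tw_{2n}$ for each rooted tree $J$ of order $n$, with the relations
\[
2J^\tw=\la J,J\ra,\qquad \bar J^\tw=J^\tw,\qquad I^\tw=H^\tw+X^\tw-\la H,X\ra .
\]
\item The maps $\eta'\colon\cT\to V\otimes\sL'$ and $\eta\colon\cT^\tw\to V\otimes\sL$ send an unrooted tree $t$ to $\sum_vX_{\ell(v)}\otimes T_v(t)$, and $\eta(J^\tw)=\frac12\eta\la J,J\ra$.
\end{enumerate}
\end{defn}

The sum in (v) respects AS and IHX term by term. We will see along the way that $\eta$ respects the other relations, and that $\eta$ and $\eta'$ take values in $\sD$ and $\sD'$.

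The ring $\sL'$ is spanned by the $X_i$ and by brackets. For $s\in S$ we have $\la s,X_i\ra\in B$ and $\la s,[y,z]\ra=\la[s,y],z\ra=0$. Therefore
\begin{equation}\label{eq:radical}
\la S,\sL'\ra=0\quad\text{in }\cT^\tw .
\end{equation}

\section{Twisted trees as a quadratic refinement}

The next lemma replaces \cite[\S7]{CST4}. Its last step is a stripped-down form of the injectivity argument given there.

\begin{lem}\label{lem:q}
There is a map $q\colon\sL'\to\cT^\tw$ such that $q(J)=J^\tw$ for rooted trees $J$, and
\begin{equation}\label{eq:quad}
q(x+y)=q(x)+q(y)+\la x,y\ra,\qquad q(ax)=a^2q(x)\quad(a\in\Z).
\end{equation}
There is an exact sequence $0\to\cT_{2n}\to\cT^\tw_{2n}\xrightarrow{c}\z\otimes\sL'_{n+1}\to0$, with $c(q(x))=1\otimes x$.
\end{lem}

\begin{proof}
Let $E$ be obtained from $\cT$ by adjoining the $J^\tw$ subject only to $2J^\tw=\la J,J\ra$. Then $\cT\subset E$ and $E/\cT=F/2F$. Order the rooted trees and define $q\colon F\to E$ by
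\[
q\Big(\sum a_JJ\Big)=\sum a_J^2J^\tw+\sum_{J<K}a_Ja_K\la J,K\ra .
\]
This map satisfies \eqref{eq:quad} and $2q(x)=\la x,x\ra$, and the class of $q(x)$ in $E/\cT$ is $x$ mod $2$.

Since $\la\cR,F\ra=0$, we have $q(x+r)=q(x)+q(r)$ for $r\in\cR$. So $q$ is additive on $\cR$, and its values on the relators are
\begin{align*}
q(J+\bar J)&=q(\bar J)-q(-J)=\bar J^\tw-J^\tw,\\
q(I-H+X)&=q(I)-q(H-X)=I^\tw-H^\tw-X^\tw+\la H,X\ra .
\end{align*}
Thus $\cT^\tw=E/(q(\cR)+B)$, and $q$ descends to $\sL'\to\cT^\tw$. Moreover, the cokernel of $\cT\to\cT^\tw$ is $F/(2F+\cR)=\z\otimes\sL'$.

Finally, $B$ lies in odd orders and $q(\cR)$ in even orders, so injectivity on $\cT_{2n}$ follows from $q(\cR)\cap\cT=0$. To see this, let $r\in\cR$ with $q(r)\in\cT$. Then $r=2x$ for some $x\in F$, and $q(r)=4q(x)=2\la x,x\ra=\la r,x\ra=0$.
\end{proof}

\begin{rem}
The universal property proved in \cite{CST4} also follows, although we do not need it. A \emph{symmetric refinement} of $\la\ ,\ \ra$ consists of homomorphisms $p\colon\cT_{2n}\to M$ and $h\colon M\to\cT_{2n}$ with $hp=2$ and $ph=2$, and a map $\nu\colon\sL'_{n+1}\to M$ with $h\nu(x)=\la x,x\ra$ and $\nu(x+y)=\nu(x)+\nu(y)+p\la x,y\ra$. The map $q$ is one: set $h(t)=2t$ and $h(J^\tw)=\la J,J\ra$ on $E$, and note that $h(q(r))=\la r,r\ra=0$ for $r\in\cR$. Any $\nu$ satisfies $2\nu(x)=p\la x,x\ra$, hence $\nu(-x)=\nu(x)$. So $t\mapsto p(t)$, $J^\tw\mapsto\nu(J)$ respects the relations of $\cT^\tw_{2n}$, and it is the unique morphism from $q$ to $\nu$.
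\end{rem}

\section{The main isomorphisms}

We use two standard facts. First, $\sL$ is a free abelian group \cite[Ch.~0]{Re}. Second, the Chevalley--Eilenberg complex $\Lambda^*\sL$, with differential
\[
\partial(x_1\wedge\dots\wedge x_p)=\sum_{i<j}(-1)^{i+j-1}[x_i,x_j]\wedge x_1\wedge\cdots\widehat{x_i}\cdots\widehat{x_j}\cdots\wedge x_p,
\]
has homology $H_p(\sL)=0$ for $p\ge2$ \cite[\S\S7.2, 7.7]{We}. Indeed, since $\sL$ is $\Z$-free this complex computes $\operatorname{Tor}^U(\Z,\Z)$ over the enveloping algebra $U$. That is the tensor algebra on $V$, so $0\to U\otimes V\to U\to\Z\to0$ is a free resolution.

The complex with adjoint coefficients is $C_p=\Lambda^p\sL\otimes\sL$, with
\[
d(x_1\wedge\dots\wedge x_p\otimes y)=\partial(x_1\wedge\dots\wedge x_p)\otimes y+\sum_i(-1)^{i-1}x_1\wedge\cdots\widehat{x_i}\cdots\wedge x_p\otimes[x_i,y].
\]
The signs are chosen so that the wedge product $C_p\to\Lambda^{p+1}\sL$ is a chain map. In low degrees,
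\begin{equation}\label{eq:d}
d(x\otimes y)=[x,y],\qquad d(x\wedge y\otimes z)=[x,y]\otimes z-x\otimes[y,z]-y\otimes[z,x].
\end{equation}

\begin{lem}\label{lem:phi}
We have $\sL\otimes\sL=(V\otimes\sL)\oplus dC_2$. The projection $\phi$ onto the first summand satisfies
\begin{equation}\label{eq:eta}
\eta\la I,J\ra=\phi(I\otimes J+J\otimes I),\qquad \eta(J^\tw)=\phi(J\otimes J).
\end{equation}
\end{lem}

\begin{proof}
Make $\Hom(\sL,V\otimes\sL)$ an $\sL$-module by $(x\cdot f)(z)=f([z,x])$. As $\sL$ is free, there is a derivation $\delta$ from $\sL$ to this module with $\delta(X_i)(z)=X_i\otimes z$. Put $\phi(x\otimes z)=\delta(x)(z)$. Then $\phi$ is the identity on $V\otimes\sL$, and the derivation rule reads
\begin{equation}\label{eq:rec}
\phi([x,y]\otimes z)=\phi(x\otimes[y,z])+\phi(y\otimes[z,x]).
\end{equation}
In other words, $\phi(dC_2)=0$. By \eqref{eq:d} and induction on the degree of the first factor, $V\otimes\sL$ and $dC_2$ span $\sL\otimes\sL$. This gives the splitting.

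Next, $\phi(I\otimes J)$ is the sum of those terms of $\eta\la I,J\ra$ whose vertex $v$ lies in $I$. This is clear for $I=X_i$. For $I=(I_1,I_2)$ it follows by induction from \eqref{eq:rec}, because $\la I,J\ra=\la I_1,(I_2,J)\ra=\la I_2,(J,I_1)\ra$. Both formulas in \eqref{eq:eta} follow.
\end{proof}

By \eqref{eq:eta}, $\eta$ is defined on $E$, kills $B$, and sends $q(x)$ to $\phi(x\otimes x)$ for $x\in F$. So it is well defined on $\cT^\tw$.

Let $\Gamma_p$ be the kernel of the wedge product $C_p\to\Lambda^{p+1}\sL$. By the definition of exterior powers, $\Gamma_0=0$, the group $\Gamma_1$ is spanned by the tensors $x\otimes x$, and $\Gamma_2$ is spanned by the elements $x\wedge y\otimes y$. By \eqref{eq:d},
\begin{equation}\label{eq:dGamma}
d\Gamma_2\text{ is spanned by the tensors }[x,y]\otimes y+y\otimes[x,y].
\end{equation}

\begin{prop}\label{prop:key}
The map $\phi$ induces an isomorphism $\Gamma_1/d\Gamma_2\cong\sD$.
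\end{prop}

\begin{proof}
The short exact sequence of complexes $0\to\Gamma_*\to C_*\to\Lambda^{*+1}\sL\to0$ gives the exact sequence \eqref{eq:les}. Since $H_3(\sL)=H_2(\sL)=0$, the inclusion induces $\Gamma_1/d\Gamma_2=H_1(\Gamma)\cong H_1(C)$. By Lemma~\ref{lem:phi}, $\phi$ identifies $H_1(C)$ with the kernel of $d$ on $V\otimes\sL$, which is $\sD$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:eta} for $n\equiv0,1,3\bmod4$]
The tensors $I\otimes J+J\otimes I$ and $J\otimes J$ span $\Gamma_1$. By \eqref{eq:eta} and Proposition~\ref{prop:key}, the image of $\eta$ is therefore $\sD$, in all orders.

By \eqref{eq:radical} and \eqref{eq:quad}, $q(x+s)=q(x)+q(s)$ for $s\in S$. So $N=q(S)$ is the subgroup spanned by the trees $(J,J)^\tw$, and both $q$ and $\la\ ,\ \ra$ descend to $\sL$ with values in $\cT^\tw/N$. We claim that
\begin{equation}\label{eq:ker}
\Ker\eta=N .
\end{equation}
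We have $\eta(N)=0$ by \eqref{eq:eta}, because $(J,J)=0$ in $\sL$.

For the converse, choose an ordered basis $\{e\}$ of $\sL$. The tensors $e\otimes e$ and $e\otimes f+f\otimes e$ with $e<f$ form a basis of $\Gamma_1$. Define $\theta\colon\Gamma_1\to\cT^\tw/N$ by sending them to $q(e)$ and $\la e,f\ra$. By \eqref{eq:quad},
\[
\theta(x\otimes x)=q(x),\qquad\theta(x\otimes y+y\otimes x)=\la x,y\ra\qquad\text{for all }x,y\in\sL .
\]
Since $\la[x,y],y\ra=\la x,[y,y]\ra=0$, the map $\theta$ kills $d\Gamma_2$. By Proposition~\ref{prop:key} it defines a map $\sD\to\cT^\tw/N$. By \eqref{eq:eta}, the composite of $\eta$ with this map is the projection $\cT^\tw\to\cT^\tw/N$. This proves \eqref{eq:ker}.

If $J$ has order $k-1$, then $(J,J)^\tw$ lies in $\cT^\tw_{4k-2}$. So $N$ vanishes in all other orders.
\end{proof}

To identify $N$ we recover two results of Levine \cite{L2}, \cite[Thm.~2.2]{L3}. Let $b\colon V\otimes\sL\to\sL'$ be the bracket, taken in $\sL'$.

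\begin{lem}\label{lem:quasi}\
\begin{enumerate}
\item The sequence $\cT_n\xrightarrow{\eta}V\otimes\sL_{n+1}\xrightarrow{b}\sL'_{n+2}\to0$ is exact.
\item The map $\sq\colon\z\otimes\sL_k\to S_{2k}$ is an isomorphism, and $S_{2k}$ maps isomorphically onto the kernel of the projection $\pr\colon\z\otimes\sL'_{2k}\to\z\otimes\sL_{2k}$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\Sigma\subset\Gamma_1$ be the span of the tensors $x\otimes y+y\otimes x$, so that $\eta(\cT)=\phi(\Sigma)$.

(i) The bracket $\sL\otimes\sL\to\sL'$ kills $dC_2$ by the Jacobi identity. Hence
\begin{equation}\label{eq:b}
b\phi(x\otimes y)=[x,y]\in\sL' .
\end{equation}
So $b$ maps onto $\sL'_{\ge2}$ and kills $\phi(\Sigma)$. Conversely, send a rooted tree $(I,J)$ to the class of $\phi(I\otimes J)$ in $(V\otimes\sL)/\phi(\Sigma)$. Relators inside $I$ or $J$ go to zero. At the vertex next to the root, AS holds because we divided by $\phi(\Sigma)$, and the Jacobi identity then holds by \eqref{eq:rec}. We obtain a map on $\sL'_{\ge2}$ that is left inverse to $b\colon(V\otimes\sL)/\phi(\Sigma)\to\sL'_{\ge2}$.

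(ii) Suppose $x=\sum a_ee\in\sL$ has $[x,x]=0$ in $\sL'$. By \eqref{eq:b} and (i), $\phi(x\otimes x)\in\phi(\Sigma)$. Proposition~\ref{prop:key} and \eqref{eq:dGamma} give $x\otimes x\in\Sigma+d\Gamma_2=\Sigma$. The coefficient of $e\otimes e$ in an element of $\Sigma$ is even, so every $a_e^2$ is even and $x\in2\sL$. Thus $\sq$ is injective. The last assertion holds because $2S=0$ and the sequence $0\to S_{2k}\to\sL'_{2k}\to\sL_{2k}\to0$ splits, $\sL_{2k}$ being free.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:eta} for $n=4k-2$]
By \eqref{eq:ker}, $q$ is a homomorphism from $S_{2k}$ onto $\Ker\eta_{4k-2}$. The composite $cq\colon S_{2k}\to\z\otimes\sL'_{2k}$ is reduction mod $2$, which is injective with image $\Ker\pr$ by Lemma~\ref{lem:quasi}(ii). So all three maps in
\begin{equation}\label{eq:chain}
\z\otimes\sL_k\xrightarrow{\ \sq\ }S_{2k}\xrightarrow{\ q\ }\Ker\eta_{4k-2}\xrightarrow{\ c\ }\Ker\pr
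\end{equation}
are isomorphisms. The first two take $1\otimes J$ to $(J,J)^\tw$.
\end{proof}

\section{The twisted classification}\label{sec:twisted}

The map $b$ takes $\sD_{2n}$ into $S_{2n+2}$. As in \cite{CST4}, define
\[
s\ell=\sq^{-1}\circ\, b\colon\sD_{2n}\to\z\otimes\sL_{n+1}.
\]
Its kernel is $\sD'_{2n}$, where we identify $\sL'_{2n+1}$ with $\sL_{2n+1}$. By \eqref{eq:eta} and \eqref{eq:b}, $s\ell\circ\eta$ kills unrooted trees and sends $J^\tw$ to $1\otimes J$. So $s\ell$ is onto, and $s\ell\circ\eta_{4k-2}=\pr\circ\, c$. The group $\sD^\tw_{4k-2}$ is the pullback
\[
\sD^\tw_{4k-2}=\{(z,u)\in\sD_{4k-2}\oplus(\z\otimes\sL'_{2k}):s\ell(z)=\pr(u)\},
\]
and $\eta^\tw_{4k-2}=(\eta_{4k-2},c)$. The projection $\sD^\tw_{4k-2}\to\sD_{4k-2}$ has kernel $\Ker\pr$. Since $\eta_{4k-2}$ is onto, \eqref{eq:chain} shows that $\eta^\tw_{4k-2}$ is an isomorphism.

\begin{proof}[Proof of Theorem~\ref{thm:twisted}]
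By (G1) and Theorem~\ref{thm:eta}, $\mu_n$ is onto, $\Ker R^\tw_n\subset\Ker\eta_n$, and $\Ker\mu_n=R^\tw_n(\Ker\eta_n)$. This gives the isomorphisms for $n\equiv0,1,3\bmod4$. It also gives the exact sequence, with $\alpha_k(1\otimes J)=R^\tw_{4k-2}((J,J)^\tw)$. By (G2), the image of $\alpha_1$ maps onto $\z^m$, so $\alpha_1$ is injective.

The map $\alpha_k$ is injective exactly when $R^\tw_{4k-2}$ is. In that case $\eta^\tw_{4k-2}\circ(R^\tw_{4k-2})^{-1}$ is the required lift. Conversely, if the lift exists, then $R^\tw_{4k-2}$ is injective because $\eta^\tw_{4k-2}$ is.
\end{proof}

\section{The framed classification}

\begin{proof}[Proof of Theorem~\ref{thm:trees}]
Consider the epimorphism $\beta\colon V\otimes S_{n+1}\to B_n$ given by $X_i\otimes s\mapsto\la X_i,s\ra$. We have $\eta'\la X_i,(J,J)\ra=X_i\otimes[J,J]$, since the terms from the two copies of $J$ cancel in pairs by AS at the vertex joining them. So $\eta'\beta$ is the inclusion, and $\eta'$ maps $B_n$ isomorphically onto $V\otimes S_{n+1}$.

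(i) The first sequence is Lemma~\ref{lem:q}. For the second, the isomorphism just found and Lemma~\ref{lem:quasi}(ii) identify $B_{2n-1}$ with $\z\otimes V\otimes\sL_n$, taking $\Delta(t)$ to $1\otimes\eta(t)$. The kernel of $\widetilde\cT_{2n-1}\to\cT^\tw_{2n-1}$ is therefore $\z\otimes\big((V\otimes\sL_n)/\eta(\cT_{n-1})\big)$. This is $\z\otimes\sL'_{n+1}$ by Lemma~\ref{lem:quasi}(i).

(ii) Let $b_n$ be the restriction of $b$ to $V\otimes\sL_{n+1}$. The bracket on $V\otimes\sL'_{n+1}$ factors through $b_n$, and $b_n\eta$ vanishes on $\cT_n$. So we have a diagram with exact rows
\[
\xymatrix{
0\ar[r]&B_n\ar[r]\ar[d]^{\cong}&\cT_n\ar[r]\ar[d]^{\eta'}&\cT_n/B_n\ar[r]\ar[d]^{\eta}&0\\
0\ar[r]&V\otimes S_{n+1}\ar[r]&\sD'_n\ar[r]&\Ker b_n\ar[r]&0 .}
\]
The right-hand map is onto by Lemma~\ref{lem:quasi}(i). The group $\cT_n/B_n$ embeds in $\cT^\tw_n$, by definition for odd $n$ and by Lemma~\ref{lem:q} for even $n$. It meets $\Ker\eta_n$ trivially: this kernel is zero unless $n=4k-2$, and then $c$ is injective on it by \eqref{eq:chain}, whereas $c$ kills $\cT_n$. The five lemma finishes the proof.
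\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:framed}]
We follow \cite{CST4}. By (G1) and (G3), $\widetilde R_{2n}$ is onto and $\mu_{2n}\widetilde R_{2n}=\eta'_{2n}$. So (i) follows from Theorem~\ref{thm:trees}(ii).

Since $\W^\tw_{2n-1}\cong\sD_{2n-1}$, the exact sequence in (G3) shows that $\mu_{2n-1}$ is onto and that $\sK^\mu_{2n-1}\cong\W^\tw_{2n}/\W_{2n}$. Define $\SL_{2n-1}$ by the diagram
\[
\xymatrix{
0\ar[r]&\W_{2n}\ar[r]\ar[d]^{\cong}&\W^\tw_{2n}\ar[r]\ar@{->>}[d]^{\mu_{2n}}&\sK^\mu_{2n-1}\ar[r]\ar@{-->}[d]^{\SL_{2n-1}}&0\\
0\ar[r]&\sD'_{2n}\ar[r]&\sD_{2n}\ar[r]^-{s\ell}&\z\otimes\sL_{n+1}\ar[r]&0 .}
\]
By the snake lemma it is onto, and its kernel is canonically that of the middle map. This kernel is zero for $n=2k$ and is $\sK^\tw_{4k-2}$ for $n=2k-1$.

Finally, the epimorphism $\widetilde R_{4k-1}$ covers the isomorphism $R^\tw_{4k-1}$. So it maps the kernel of $\widetilde\cT_{4k-1}\to\cT^\tw_{4k-1}$ onto $\sK^\mu_{4k-1}$. Both groups are isomorphic to the finite group $\z\otimes\sL'_{2k+1}=\z\otimes\sL_{2k+1}$, so $\widetilde R_{4k-1}$ is injective.
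\end{proof}

\begin{thebibliography}{WTCCL}

\bibitem[CST1]{CST1} J. Conant, R. Schneiderman and P. Teichner, \emph{Geometric filtrations of classical link concordance}, arXiv:1101.3477. Subsumed in \cite{WTCCL}.

\bibitem[CST2]{CST2} J. Conant, R. Schneiderman and P. Teichner, \emph{Milnor invariants and twisted Whitney towers}, J. Topol. 7 (2014); arXiv:1102.0758.

\bibitem[CST3]{CST3} J. Conant, R. Schneiderman and P. Teichner, \emph{Tree homology and a conjecture of Levine}, Geom. Topol. 16 (2012); arXiv:1012.2780.

\bibitem[CST4]{CST4} J. Conant, R. Schneiderman and P. Teichner, \emph{Universal quadratic forms and untwisting Whitney towers}, arXiv:1101.3480. See also arXiv:1207.0109.

\bibitem[WTCCL]{WTCCL} J. Conant, R. Schneiderman and P. Teichner, \emph{Whitney tower concordance of classical links}, Geom. Topol. 16 (2012); arXiv:1202.3463.

\bibitem[Co]{Co} Y. Cornulier, \emph{On the Koszul map of Lie algebras}, arXiv:1403.3895.

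\bibitem[JP]{JP} M. Jibladze and T. Pirashvili, \emph{On certain class of Leibniz algebras}, arXiv:1910.02716.

\bibitem[L1]{L2} J. Levine, \emph{Addendum and correction to: Homology cylinders: an enlargement of the mapping class group}, Algebr. Geom. Topol. 2 (2002).

\bibitem[L2]{L3} J. Levine, \emph{Labeled binary planar trees and quasi-Lie algebras}, Algebr. Geom. Topol. 6 (2006); arXiv:math/0504278.

\bibitem[NW]{NW} K.-H. Neeb and F. Wagemann, \emph{The second cohomology of current algebras of general Lie algebras}, Canad. J. Math. 60 (2008); arXiv:math/0511260.

\bibitem[P]{P} T. Pirashvili, \emph{On Leibniz homology}, Ann. Inst. Fourier 44 (1994), 401--411.

\bibitem[Re]{Re} C. Reutenauer, \emph{Free Lie Algebras}, Oxford University Press, 1993.

\bibitem[We]{We} C. Weibel, \emph{An Introduction to Homological Algebra}, Cambridge University Press, 1994.

\end{thebibliography}

\end{document}
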